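\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\uk}{\ul{k}}
\newcommand{\uA}{\ul{A}}
\newcommand{\uB}{\ul{B}}
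\newcommand{\uC}{\ul{C}}
\newcommand{\uF}{\ul{F}}
\newcommand{\uM}{\ul{M}}
\newcommand{\uP}{\ul{P}}
\newcommand{\uQ}{\ul{Q}}
\newcommand{\uR}{\ul{R}}
\newcommand{\uZ}{\ul{\Z}}
\newcommand{\cn}{\mathrm{cn}}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{nm}

\begin{document}

\title[Derived Tambara functors]{Derived Tambara functors are strictly commutative only over tame bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every commutative ring has a simplicial resolution which computes its derived tensor powers. Hill, Mehrle, and Quigley observed that the usual construction of such resolutions breaks down for Tambara functors, because free Tambara functors are rarely flat. We show that no other construction can replace it. For every finite group, indexing category, and base, a strictly commutative derived theory of Tambara functors with a K\"unneth formula exists if and only if the base is tame. The Burnside functor of a nontrivial group is never tame. Over a base which is not tame, there is a prime $p$ at which no derived theory can impose any relation on the Dyer--Lashof operations: a free algebra on one generator contains the mod $p$ homology of all symmetric groups. We also determine on which geometric fixed points, and for which reduced cohomological Tambara functors, strictness can be recovered.
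\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and Main Theorems}

A commutative ring can be resolved by polynomial rings, and polynomial rings are flat. Derived tensor products of commutative rings are therefore simplicial commutative rings, or \emph{animated rings}, and not merely $E_\infty$-rings. Andr\'e--Quillen homology, the Hochschild--Kostant--Rosenberg (HKR) filtration, and derived algebraic geometry all depend on this.

In equivariant algebra one would like the same tools for the Tambara functors of \cite{Tam93} and their incomplete versions \cite{BH18}, in order to compare the cotangent complex \cite{Hil17} with derived Hochschild homology \cite{BGHL19}. Hill, Mehrle, and Quigley \cite{HMQ} found that free Tambara functors are usually not flat, so that free resolutions need not compute derived box products. This leaves open whether the difficulty lies with free resolutions or with Tambara functors. Some other resolutions, or some other notion of derived Tambara functor, might have all of the expected properties.

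In this paper we settle this question for every finite group $G$, indexing category $\cO$, and base $\cO$-Tambara functor $\uk$. We allow very general candidates. A \emph{K\"unneth resolution} of a $\uk$-algebra $\uR$ is any resolution by simplicial commutative Green $\uk$-algebras whose box powers compute the derived box powers of $\uR$. A \emph{derived theory} is any $\infty$-category which receives the $\uk$-algebras and maps to connective $E_\infty$-algebras in derived $\uk$-modules, preserving finite coproducts and limits. The condition on coproducts is the K\"unneth formula. The theory is \emph{strict} if its objects are levelwise animated rings. Precise definitions are in Section~\ref{Sec:Theories}.

The answer is governed by ramification. A \emph{wild point} of $\uk$ consists of a subgroup $H\le G$, a normal subgroup $N$ of $H$ of prime index $p$, and an $H$-invariant ring homomorphism from $\uk(G/N)$ to a field of characteristic $p$ which kills all transfers from proper subgroups of $N$. We call $\uk$ \emph{tame} if it has no wild points.

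\begin{thmx}[Theorem~\ref{Thm:Dichotomy}]\label{Thmx:A}
The following are equivalent:
\begin{enumerate}[(a)]
\item $\uk$ is tame;
\item every free $\uk$-algebra is flat as a $\uk$-module;
\item every $\uk$-algebra has a K\"unneth resolution;
\item there is a strict derived theory of $\uk$-algebras.
\end{enumerate}
\end{thmx}

The content is that (c) and (d) each imply (a). For $G\neq e$, the Burnside functor $\uA$, the constant functor $\uZ$, and the representation ring functor all have wild points. Over $\uA$, the Tambara functor of integer-valued ghost coordinates already has no K\"unneth resolution.

One might still hope for a theory somewhere between animated rings and $E_\infty$-rings, in which some of the power operations vanish. Our second theorem rules this out at any wild point. Write $\PP(W)$ for the free $E_\infty$-$\Z$-algebra on a complex $W$, and $\Phi^H$ for derived geometric fixed points.

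\begin{thmx}[Theorem~\ref{Thm:Operations} and Corollary~\ref{Cor:Free}]\label{Thmx:B}
Suppose $\uk$ has a wild point at $H$ of characteristic $p$, and let $W$ be a finite sum of complexes $\Sigma^{d}\Z$ with $d\geq0$. Every derived theory of $\uk$-algebras contains an object $S$ with a map $W\to S(G/G)$ such that
\[
\pi_*(\PP(W)\otimes\Fp)\longrightarrow\pi_*(\Phi^HS\otimes\Fp)
\]
is injective. In particular, if the theory has a free algebra $T$ on one generator at level $G/G$, then there is an injection
\[
\bigoplus_{w\ge0}H_*(\Sigma_w;\Fp)\hookrightarrow\pi_*(T(G/G)\otimes\Fp).
\]
\end{thmx}

The homotopy of $\PP(W)\otimes\Fp$ is the free algebra with Dyer--Lashof operations on $\pi_*(W\otimes\Fp)$ \cite{CLM76}. So every nonzero operation on classes of nonnegative degree, of any arity, is nonzero in every derived theory. The bound is sharp: for $E_\infty$-algebras over $\uZ$, the second map is an isomorphism. In this sense, derived algebraic geometry over a wild base is forced to be spectral.

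Strictness can be recovered by asking for it in fewer places. We first restrict the subgroups. Recall that a group is \emph{$p$-perfect} if it has no normal subgroup of index $p$.

\begin{thmx}[Theorem~\ref{Thm:Perfect}]\label{Thmx:C}
Over the $p$-local Burnside functor, there is a derived theory in which $\Phi^H$ takes values in animated rings if and only if $H$ is $p$-perfect. One theory serves for all such $H$.
\end{thmx}

We can instead restrict the algebras. A Tambara functor is \emph{multiplicatively cohomological} if $\nm_L^H\res_L^H(a)=a^{[H:L]}$ for all $L\le H$ and all $a$; the term is due to Balchin--Quigley--Spitz (see \cite{Cha26}).

\begin{thmx}[Theorem~\ref{Thm:Cohomological}]\label{Thmx:D}
Let $\uR$ be a Tambara functor under $\uZ$ whose levels are reduced rings. Then $\uR$ has a K\"unneth resolution over $\uZ$ if and only if it is multiplicatively cohomological, if and only if its restriction maps are injective.
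\end{thmx}

The closest earlier work is that of Yang \cite{Yan25}. Building on Raksit \cite{Rak20}, she constructs derived involutive algebras for $G=C_2$ and proves a real HKR theorem for them. Her theory contains only cohomological Tambara functors, and the positive half of Theorem~\ref{Thmx:D} is the elementary extension of that setting to all finite groups. Our results show that some such restriction is unavoidable. Mehrle--Quigley--Stahlhauer \cite{MQS} study module resolutions and Hochschild homology of free incomplete Tambara functors for cyclic $p$-groups. We do not exclude HKR isomorphisms for particular algebras, and we do not classify all derived theories.

The proofs start from the well-known polynomial class $u$ of degree $2$ in $\Phi^{C_p}H\ul{\mathbb F}_p$, which could not exist in an animated ring. The difficulty is that the algebra carrying $u$ is not discrete and has trivial underlying level, so a theory of Tambara functors need not contain it. We show that any given power of $u$ is nevertheless visible in the homotopy fixed points of the permutation action on a derived box power of a single Tambara functor. We then use $u$ to move Steenrod operations from negative to nonnegative degrees, where they become Dyer--Lashof operations.

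\subsection{Outline}

In Section~\ref{Sec:Theories}, we define derived theories and construct the Tambara functors used to test them. In Section~\ref{Sec:Tame}, we treat tame bases. In Section~\ref{Sec:GFP}, we study the class $u$, and in Section~\ref{Sec:Necessary} we deduce Theorem~\ref{Thmx:A}. In Section~\ref{Sec:Operations}, we prove Theorem~\ref{Thmx:B}. In Section~\ref{Sec:Recover}, we prove Theorems~\ref{Thmx:C} and~\ref{Thmx:D}.

\subsection{Conventions}

\begin{enumerate}[(1)]
\item Rings and Green functors are commutative. A \emph{$\uk$-algebra} is an $\cO$-Tambara functor under $\uk$, and a \emph{Green $\uk$-algebra} is a Green functor under $\uk$. The free $\uk$-algebra on a finite $G$-set $T$ is $\uk[x_T]=\uk\boxtimes\uA^{\cO}[x_T]$.
\item The symbol $\boxtimes$ is underived and $\otimes$ is derived. Undecorated $\otimes$ is over $\uk$ (or its restriction to a subgroup) if both factors are $\uk$-modules, and over $\Z$ otherwise. We write $\pi_j$ for homology.
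\item For a Mackey functor $\uM$, we write $\overline{M}(H)$ for the quotient of $\uM(G/H)$ by the transfers from proper subgroups of $H$.
\item We write $\PP(W)=\bigoplus_w\PP^w(W)$ with $\PP^w(W)=(W^{\otimes w})_{h\Sigma_w}$, and $\Sym^w$ for the ordinary symmetric power.
\end{enumerate}

\section{Derived Theories}\label{Sec:Theories}

\subsection{Derived box products}

The free $\uk$-modules are flat and closed under $\boxtimes_{\uk}$, so the derived $\infty$-category $\cD(\uk)$ of $\uk$-modules is symmetric monoidal. Let $\CAlg(\uk)$ be its category of $E_\infty$-algebras. The discrete ones are the Green $\uk$-algebras. A limit in the connective subcategory $\CAlg(\uk)^{\cn}$ is the connective cover of the limit in $\CAlg(\uk)$.

Restriction $i_H^*$ is symmetric monoidal, and evaluation at $G/H$ is lax symmetric monoidal. Both preserve limits and colimits. We set
\[
\Phi^HM=\big(\widetilde C_*(\widetilde E\mathcal P;i_H^*\uk)\otimes i_H^*M\big)(H/H),
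\]
where $\mathcal P$ is the family of proper subgroups of $H$ and $\widetilde C_*$ denotes reduced cellular chains. If $i_H^*S\to D$ is a map of algebras and $D$ vanishes at all proper subgroups of $H$, then $S(G/H)\to D(H/H)$ factors through $\Phi^HS$.

We use two standard facts about animated rings. First, the forgetful functor to connective $E_\infty$-$\Z$-algebras preserves limits and colimits \cite[\S25.1.2]{SAG}. Second, the homotopy ring of the free animated ring on a class of degree $2$ is a divided power algebra (\cite{Car55}, \cite[\S25.2.4]{SAG}). Hence, for any animated ring $\Lambda$,
\begin{equation}\label{Eq:PD}
v\in\pi_2\Lambda\quad\Longrightarrow\quad v^p\in p\cdot\pi_{2p}\Lambda .
\end{equation}

\subsection{Theories and resolutions}

\begin{definition}
A \emph{derived theory} of $\uk$-algebras is an $\infty$-category $\cE$ with functors
\[
\{\uk\text{-algebras}\}\xrightarrow{\ \iota\ }\cE\xrightarrow{\ U\ }\CAlg(\uk)^{\cn},
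\]
whose composite is the forgetful functor, such that:
\begin{enumerate}
\item[(K)] $\cE$ has finite coproducts and $U$ preserves them;
\item[(L)] $\cE$ has small limits and $U$ preserves them.
\end{enumerate}
It is \emph{strict} if for each $H$ the functor $S\mapsto (US)(G/H)$ lifts to animated rings. We write $S(G/H)$ and $\Phi^HS$ for $(US)(G/H)$ and $\Phi^HUS$.
\end{definition}

We do not ask that $\iota$ be fully faithful, or that objects of $\cE$ have norms. Thus $\CAlg(\uk)^{\cn}$ is itself a derived theory. Condition (L) is automatic if $\cE$ is monadic over connective $\uk$-modules via $U$.

\begin{definition}
A \emph{K\"unneth resolution} of a Green $\uk$-algebra $\uR$ is an augmented simplicial Green $\uk$-algebra $\uP_\bullet\to\uR$ such that $|\uP_\bullet|\to\uR$ and the comparison maps $|\uP_\bullet|^{\otimes n}\to|\uP_\bullet^{\boxtimes_{\uk}n}|$ are equivalences for all $n$.
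\end{definition}

Any resolution by algebras which are flat as modules is a K\"unneth resolution. The cyclic bar construction of a K\"unneth resolution computes derived Hochschild homology. The two definitions have a common consequence.

\begin{definition}
A Green $\uk$-algebra $\uR$ is \emph{rectifiable} if, for every finite group $\Gamma$ and every $H\le G$, the $E_\infty$-ring $\uR^{\otimes\Gamma}(G/H)$, with $\Gamma$ permuting the factors, underlies an animated ring with $\Gamma$-action.
\end{definition}

\begin{lemma}\label{Lem:Rectifiable}
If $\uR$ has a K\"unneth resolution, then it is rectifiable. If there is a strict derived theory, then every $\uk$-algebra is rectifiable.
\end{lemma}

\begin{proof}
In the first case, use the simplicial commutative ring $\uP_\bullet^{\boxtimes_{\uk}\Gamma}(G/H)$. In the second, use the value at $G/H$ of the coproduct $\coprod_\Gamma\iota\uR$.
\end{proof}

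\subsection{Ghost functors}\label{SS:Ghost}

Let $V$ be a ring and let $M$ be a normal subgroup of $H$. We write $\ul V_M$ for the $H$-Green functor
\[
\ul V_M(X)=\Map_H(X^M,V),
\]
where $H$ acts trivially on $V$, and transfers are sums over fibers. It vanishes at the subgroups which do not contain $M$.

\begin{lemma}\label{Lem:Point}
For a $G$-Green functor $\uR$, an $H$-invariant ring homomorphism $\varphi\colon\overline R(M)\to V$ induces a map of Green functors $i_H^*\uR\to\ul V_M$.
\end{lemma}

\begin{proof}
Regard $x\in X^M$ as a map $H/M\to X$, and send $a\in i_H^*\uR(X)$ to the function $x\mapsto\varphi(\res_xa)$. This respects products and restrictions. In the double coset formula for $\res_y\tr_f a$, the terms which are not proper transfers are indexed by $f^{-1}(y)^M$. So it respects transfers.
\end{proof}

The next construction is the ghost of the Burnside functor, with arbitrary coefficients; compare \cite{Str12,CCMQSV}. For a finite $G$-set $X$, let $\uC(V)(X)$ be the ring of $G$-invariant $V$-valued functions on the pairs $(L,x)$ with $L\le G$ and $x\in X^L$. For $f\colon X\to Y$, put $(\res_fa)(L,x)=a(L,f(x))$ and
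\[
(\tr_fa)(L,y)=\sum_{x\in f^{-1}(y)^L}a(L,x),\qquad
(\nm_fa)(L,y)=\prod_{[x]\in f^{-1}(y)/L}a(L_x,x).
\]

\begin{lemma}
These formulas make $\uC(V)$ a Tambara functor, naturally in $V$.
\end{lemma}

\begin{proof}
Each Tambara axiom is an identity between polynomials with integer coefficients in the values $a(L,x)$. The marks $a(L,x)=|Z_x^L|$ of finite $G$-sets $Z\to X$ satisfy these identities, because the formulas compute the marks of pullbacks, composites, and dependent products. The marks of the transitive $Z$ form a basis of $\uC(\mathbb Q)(X)$. Their nonnegative integer combinations are Zariski dense, so the identities hold universally.
\end{proof}

The restriction $i_H^*\uC(V)$ is the same construction for $H$. If $M$ is normal in $H$, then evaluation at $L=M$ is a map of Green functors
\begin{equation}\label{Eq:Ev}
\mathrm{ev}_M\colon i_H^*\uC(V)\to\ul V_M .
\end{equation}

\section{Tameness and Sufficiency}\label{Sec:Tame}

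\begin{definition}
A \emph{wild point} of $\uk$ at $H$, of characteristic $p$, is a triple $(N,H,\varphi)$, where $N$ is a normal subgroup of $H\le G$ of prime index $p$, and $\varphi\colon\overline k(N)\to F$ is an $H$-invariant homomorphism to a field of characteristic $p$. If there are no wild points, $\uk$ is \emph{tame}.
\end{definition}

\begin{example}
Suppose $G$ acts trivially on $\uk(G/e)$ and a prime $p$ dividing $|G|$ is not a unit there. A maximal ideal containing $p$ then gives a wild point with $N=e$ and $H\cong C_p$. For the Burnside functor we have $\overline A(N)=\Z$, so every normal inclusion of prime index gives a wild point.
\end{example}

Over a tame base we have a version of the classical idempotent splitting of Mackey functors \cite{GM95,TW95}.

\begin{lemma}\label{Lem:Trace}
If $\uk$ is tame, $N\le G$, and $J$ is a subgroup of the Weyl group $W_G(N)$, then there is $a\in\overline k(N)$ with $\sum_{w\in J}wa=1$.
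\end{lemma}

\begin{proof}
Let $\Lambda=\overline k(N)$. The traces form an ideal of $\Lambda^J$. Suppose it is proper. Since $\Lambda$ is integral over $\Lambda^J$, there is a homomorphism $\varphi$ from $\Lambda$ to a field $F$ with $\sum_{w}\varphi\circ w=0$. Distinct homomorphisms to a field are linearly independent, so the order of the stabilizer of $\varphi$ is zero in $F$. A subgroup of the stabilizer of order $\operatorname{char}F$ gives a wild point.
\end{proof}

\begin{lemma}\label{Lem:Exact}
If $\uk$ is tame, then $\uM\mapsto\overline M(H)$ is exact on $\uk$-modules for every $H$.
\end{lemma}

\begin{proof}
For each family $\cF$ of subgroups of $H$, we construct $\eta\in\uk(G/H)$ which is a sum of transfers from $\cF$ and restricts to $1$ on every member of $\cF$. For the empty family, take $0$. Given $\eta$ for $\cF$, let $N$ be minimal among the subgroups of $H$ outside $\cF$. By Lemma~\ref{Lem:Trace} and the double coset formula, there is $a\in\uk(G/N)$ with $\res^H_N\tr_N^Ha\equiv1$ modulo proper transfers. The element $\res^H_N(1-\eta)$ restricts to zero on the proper subgroups of $N$, so it annihilates proper transfers. Hence $\eta+(1-\eta)\tr_N^Ha$ works for the family obtained by adding the conjugates of $N$.

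Now let $\cF$ be the family of proper subgroups. By Frobenius reciprocity, $\eta$ is idempotent and $\eta\,\uM(G/H)$ is the subgroup generated by proper transfers. Thus $\overline M(H)\cong(1-\eta)\uM(G/H)$.
\end{proof}

\begin{proposition}\label{Prop:Flat}
If $\uk$ is tame, then every free $\uk$-algebra is flat.
\end{proposition}

\begin{proof}
The exact functors $\uM\mapsto\overline M(H)$ jointly detect zero objects, as one sees from a minimal subgroup where $\uM$ is nonzero. So they jointly detect exactness. They take box products to tensor products \cite[\S5.4, \S6.1]{HMQ}, and therefore take $\uk[x_T]\boxtimes_{\uk}\uM$ to
\[
\overline{A^{\cO}[x_T]}(H)\otimes_{\Z}\overline M(H)\qquad\text{(underived)}.
\]
The group $\uA^{\cO}[x_T](G/H)$ is free abelian on the polynomials $[T\leftarrow X\to G/L\to G/H]$, and the proper transfers span the summand where $G/L\to G/H$ is not a bijection \cite[\S3.3]{HMQ}. So the first factor is free abelian, and $\uk[x_T]\boxtimes_{\uk}(-)$ is exact.
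\end{proof}

\begin{proposition}\label{Prop:Sufficient}
If every free $\uk$-algebra is flat, then every $\uk$-algebra has a K\"unneth resolution, and simplicial $\uk$-algebras form a strict derived theory.
\end{proposition}

\begin{proof}
A free algebra on infinitely many generators is a filtered colimit of algebras $\uk[x_T]$, so free resolutions are flat resolutions.

The $\infty$-category $\cE$ of simplicial $\uk$-algebras is freely generated under sifted colimits by the $\uk[x_T]$. Let $U$ be the extension of the forgetful functor which preserves sifted colimits. It preserves finite coproducts of free algebras by flatness, and hence all finite coproducts. The underlying complex of $US$ is the underlying simplicial module of $S$, since both preserve sifted colimits. This identifies $U\iota$ and gives (L). The levels of $S$ are simplicial commutative rings, so the theory is strict.
\end{proof}

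\section{Geometric Fixed Points}\label{Sec:GFP}

Throughout this section, we fix a wild point $(N,H,\varphi)$ with field $F$, work in $\cD(i_H^*\uk)$, and write $\uk$ for $i_H^*\uk$. Put $\uB=\uF_H$. Lemma~\ref{Lem:Point} and restriction of functions from $X^N$ to $X^H$ give maps of Green functors
\[
\uk\longrightarrow\uF_N\longrightarrow\uB .
\]
The second map respects transfers because the nontrivial $H$-orbits in $X^N$ have size $p$.

\subsection{The periodicity class}

Let $\lambda$ be a one-dimensional complex representation of $H$ with kernel $N$, and let $g$ generate $H/N$. Let $E$ be the reduced cellular chain complex of $S^{\infty\lambda}$:
\[
E=\Big(\uk\leftarrow\uk\{x_{H/N}\}\xleftarrow{1-g}\uk\{x_{H/N}\}\xleftarrow{1+g+\dots+g^{p-1}}\uk\{x_{H/N}\}\xleftarrow{1-g}\cdots\Big).
\]
Its restriction to $N$ is acyclic, so $\uk\{x_{H/N}\}\otimes E\simeq0$. Therefore $E$ is an idempotent $E_\infty$-algebra. The element $1\in\uk(H/N)$ is a cycle in degree $2$ of $E(H/H)$. We call its class $u$. Set
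\[
K=E\otimes\uF_N,\qquad K_0=K(H/H).
\]

\begin{lemma}\label{Lem:K}
The algebra $K$ is connective, vanishes at all proper subgroups of $H$, and has $\pi_0K=\uB$. The image of $u$ in $\pi_2K_0$ is not nilpotent.
\end{lemma}

\begin{proof}
The factor $\uF_N$ vanishes except at $N$ and $H$, and $E$ vanishes at $N$. The complex $K_0$ has one copy of $F$ in each nonnegative degree, with differentials alternately $p=0$ and $1-g=0$. This proves the first sentence.

Let $E_m\subset E$ be the chains of $S^{m\lambda}$, so that $E_m\simeq E_1^{\otimes m}$. The unit $\uk\to E_m$ becomes an equivalence after tensoring with $E$. Hence the inclusion $E_m\to E$ is homotopic to the product map $E_1^{\otimes m}\to E$. So $u^m$ comes from a class in $\pi_{2m}(E_m\otimes\uF_N)(H/H)$ whose restriction to $N$ generates $\widetilde H_{2m}(S^{2m};F)$. This class is nonzero, and it remains so in $K_0$ because the differentials vanish.
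\end{proof}

\subsection{Detection in homotopy fixed points}

Let $\Gamma$ be an elementary abelian $p$-group of order $q>1$. The unit $K\to\uB^{\otimes_K\Gamma}$ is equivariant for the trivial action on $K$. It gives a map of $E_\infty$-$F$-algebras
\[
K_0\longrightarrow Z_\Gamma:=\big(\uB^{\otimes_K\Gamma}(H/H)\big)^{h\Gamma}.
\]
Although $u$ is zero in $\uB$, it cannot be killed symmetrically in a tensor power. The argument is modeled on the exactness of Tate powers \cite[\S III.1]{NS18} and the filtration of indexed powers in \cite[Appendix A]{HHR16}.

\begin{proposition}\label{Prop:Detect}
The map $\pi_jK_0\to\pi_jZ_\Gamma$ is injective for $j<q$.
\end{proposition}

\begin{proof}
Let $\epsilon\in H^*(\Gamma;\Fp)$ be the product of the Bocksteins of the nonzero homomorphisms $\Gamma\to\Fp$. It is not nilpotent, and it restricts to zero on every proper subgroup. For a $K$-module $M$ with $\Gamma$-action, put
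\[
h_*(M)=\pi_*\big(M(H/H)^{h\Gamma}\big)[\epsilon^{-1}].
\]
This functor takes cofiber sequences to long exact sequences. By Shapiro's lemma, it vanishes on modules induced from proper subgroups of $\Gamma$.

Let $I=\tau_{\ge1}K$, and regard $I\to K$ as a two-step filtration of $K$ with quotient $\uB$. Its $\Gamma$-fold tensor power over $K$ is an equivariant filtration of $K$ with graded pieces
\[
\mathrm{gr}^s=\bigoplus_{X\subseteq\Gamma,\ |X|=s}I^{\otimes_KX}\otimes_K\uB^{\otimes_K(\Gamma\setminus X)},\qquad 0\le s\le q .
\]
A nonempty proper subset of $\Gamma$ has a proper stabilizer, so $h_*(\mathrm{gr}^s)=0$ for $0<s<q$. Thus the sequence
\[
h_*(I^{\otimes_K\Gamma})\to h_*(K)\to h_*(\uB^{\otimes_K\Gamma})
\]
is exact. Since $I^{\otimes_K\Gamma}$ is $q$-connective, its map to $\tau_{<q}K$ is equivariantly null. Consequently, a class $a\in\pi_jK_0$ which vanishes in $Z_\Gamma$ also vanishes in $h_j(\tau_{<q}K)$. But $\tau_{<q}K_0$ is a bounded complex of vector spaces with trivial action, so
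\[
h_*(\tau_{<q}K)=\pi_*(\tau_{<q}K_0)\otimes_{\Fp}H^*(\Gamma;\Fp)[\epsilon^{-1}].
\]
The class $a$ maps to $a\otimes1$. If $j<q$, this forces $a=0$.
\end{proof}

\subsection{Lifting the periodicity class}

\begin{proposition}\label{Prop:Lift}
Let $\uR$ be a Green $\uk$-algebra with a map of $\uk$-algebras $\beta\colon\uR\to\uB$. Let $d\in\uR(H/H)$ satisfy $\res^H_Nd=0$, and put $c=\beta(d)\in F$. Then there is a class
\[
\tilde u\in\pi_2\big(\uR^{\otimes\Gamma}(H/H)^{h\Gamma}\big)
\]
whose image in $\pi_2Z_\Gamma$, under the map induced by $\beta$, is $c^qu$.
\end{proposition}

\begin{proof}
The module $\pi_0E$ is the cokernel of $\uk\{x_{H/N}\}\to\uk$, so $d$ defines a map of modules $E\to\pi_0E\to\uR$. Since $E$ is idempotent, multiplication $E^{\otimes\Gamma}\to E$ is an equivariant equivalence, with trivial action on the target. We obtain an equivariant map
\[
E\simeq E^{\otimes\Gamma}\longrightarrow\uR^{\otimes\Gamma},
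\]
and we let $\tilde u$ be the image of $u$ under the resulting map $E(H/H)\to\uR^{\otimes\Gamma}(H/H)^{h\Gamma}$.

A map from $E$ to a discrete module is determined by the image of $1$. So $E\to\uR\to\uB$ is homotopic to $E\to K\xrightarrow{c}K\to\uB$. The $\Gamma$-th power over $K$ of the middle map is base changed from an equivariant endomorphism of the discrete module $\uF_N$, namely multiplication by $c^q$. Therefore $E\to\uR^{\otimes\Gamma}\to\uB^{\otimes_K\Gamma}$ is equivariantly homotopic to $c^q$ times the unit map.
\end{proof}

\section{Necessary Conditions for Strictness}\label{Sec:Necessary}

We return to the group $G$. The preceding section gives an obstruction for individual algebras.

\begin{theorem}\label{Thm:Obstruction}
Let $(N,H,\varphi)$ be a wild point of $\uk$, and let $\uR$ be a Green $\uk$-algebra. Suppose there are a map of $i_H^*\uk$-algebras $\beta\colon i_H^*\uR\to\uF_H$ and an element $d\in\uR(G/H)$ with $\res^H_Nd=0$ and $\beta(d)\ne0$. Then $\uR$ is not rectifiable.
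\end{theorem}

\begin{proof}
Choose $\Gamma$ with $q>2p$. Suppose $\uR^{\otimes\Gamma}(G/H)$ underlies an animated ring with $\Gamma$-action. Then the connective cover of its homotopy fixed points underlies an animated ring. By \eqref{Eq:PD}, the class $\tilde u$ of Proposition~\ref{Prop:Lift} has $\tilde u^p$ divisible by $p$. So the image $\beta(d)^{pq}u^p$ of $\tilde u^p$ in the $F$-algebra $Z_\Gamma$ is zero. This contradicts Lemma~\ref{Lem:K} and Proposition~\ref{Prop:Detect}.
\end{proof}

\begin{example}\label{Ex:Ghost}
The hypothesis holds, at every wild point, for the $\uk$-algebra
\[
\uR=\uk\boxtimes\uC(\Z).
\]
Let $\beta$ be the product of the structure map $i_H^*\uk\to\uF_H$ and the map $i_H^*\uC(\Z)\to\uZ_H\to\uF_H$ from \eqref{Eq:Ev}. The ring $\uC(\Z)(G/H)$ consists of the conjugation-invariant functions on the subgroups of $H$. Let $d$ be the function which is $1$ at $H$ and $0$ elsewhere. Then $\res^H_Nd=0$ and $\beta(d)=1$.
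\end{example}

\begin{theorem}\label{Thm:Dichotomy}
The following are equivalent:
\begin{enumerate}[(a)]
\item $\uk$ is tame;
\item every free $\uk$-algebra is flat;
\item every $\uk$-algebra has a K\"unneth resolution;
\item there is a strict derived theory of $\uk$-algebras;
\item the $\uk$-algebra $\uk\boxtimes\uC(\Z)$ is rectifiable.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{Prop:Flat} shows that (a) implies (b), and Proposition~\ref{Prop:Sufficient} shows that (b) implies (c) and (d). Each of these implies (e) by Lemma~\ref{Lem:Rectifiable}. Finally, (e) implies (a) by Theorem~\ref{Thm:Obstruction} and Example~\ref{Ex:Ghost}.
\end{proof}

\begin{remark}
The proof that (d) implies (a) does not use axiom (L). Strictness is incompatible with the K\"unneth formula alone.
\end{remark}

\section{Power Operations}\label{Sec:Operations}

We keep the wild point and the notation $K$, $K_0$, $\uB$, $Z_\Gamma$ of Section~\ref{Sec:GFP}. Fix $W=\bigoplus_{i=1}^r\Sigma^{d_i}\Z$ with all $d_i\ge0$, and an integer $n\ge2$ larger than every $d_i$. We will detect the part of $\pi_*(\PP(W)\otimes\Fp)$ of weight and degree at most $n$.

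\subsection{A cosimplicial polynomial ring}

Let $Y$ be the wedge of the simplicial spheres $\Delta^{m}/\partial\Delta^{m}$ for $m=2n-d_1,\dots,2n-d_r$. Let $M^\bullet$ be the cosimplicial group of integer-valued functions on $Y$ which vanish at the base point. Then $\Tot M^\bullet\simeq\Sigma^{-2n}W$. Define a cosimplicial ring and its totalization by
\[
V^\bullet=\Sym(M^\bullet)/\Sym^{>n}(M^\bullet),\qquad V=\Tot V^\bullet=\bigoplus_{w=0}^nV_w ,
\]
where $V_w=\Tot\Sym^w(M^\bullet)$.

The normalized complex $C$ of $(M^\bullet)^{\otimes w}$ is the reduced normalized cochain complex of $Y^{\wedge w}$. It has a finite basis permuted by $\Sigma_w$, and lies in cohomological degrees at most $2nw$. Normalization commutes with coinvariants, so $V_w$ is represented by $C_{\Sigma_w}$. In particular, the normalized complex of $V^\bullet$ is a complex of finitely generated free groups in cohomological degrees between $0$ and $2n^2$. It follows that $\Tot(X\otimes V^\bullet)\simeq X\otimes V$ for every complex $X$.

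The inclusion $y\colon\Sigma^{-2n}W\simeq V_1\to V$ extends to an $E_\infty$-map from $\PP(\Sigma^{-2n}W)$. The next lemma is a cochain form of the classical comparison between symmetric groups and symmetric products of spheres, due to Steenrod and Nakaoka \cite{Nak60}.

\begin{lemma}\label{Lem:FreeRange}
For $w\le n$, the map $\PP^w(\Sigma^{-2n}W)\otimes\Fp\to V_w\otimes\Fp$ is injective on $\pi_{j-2nw}$ for all $j\le n$.
\end{lemma}

\begin{proof}
We may assume $w\ge2$, and we reduce $C$ modulo $p$. By the Eilenberg--Zilber theorem, the map is the comparison $C_{h\Sigma_w}\to C_{\Sigma_w}$. A simplex of $Y^{\wedge w}$ with nontrivial stabilizer has two equal coordinates, so it lies in a copy of $Y^{\wedge(w-1)}$. This has dimension at most $b=2n(w-1)$. Hence the subcomplex $C^{>b}$ is a bounded complex of free $\Fp[\Sigma_w]$-modules, and the comparison is an equivalence for it.

The homotopy orbits and strict orbits of $C/C^{>b}$ both lie in cohomological degrees at most $b$. So the fiber of $C_{h\Sigma_w}\to C_{\Sigma_w}$ lies in cohomological degrees at most $b+1$. For $j\le n$, we have $2nw-j>b+1$.
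\end{proof}

\subsection{Shifting into nonnegative degrees}

Consider the map
\[
u^n\otimes y\colon W\simeq\Sigma^{2n}\Z\otimes\Sigma^{-2n}W\longrightarrow K_0\otimes V .
\]

\begin{proposition}\label{Prop:Shift}
If $q=|\Gamma|>2n^2+n$, then the induced map
\[
\PP(W)\otimes\Fp\longrightarrow K_0\otimes V\longrightarrow Z_\Gamma\otimes V
\]
is injective on $\bigoplus_{w\le n}\pi_j(\PP^w(W)\otimes\Fp)$ for all $j\le n$.
\end{proposition}

\begin{proof}
In weight $w\le n$, the first map is the $\Fp$-linear extension of the composite
\[
\PP^w(W)\longrightarrow\PP^w(\Sigma^{2n}\Z)\otimes\PP^w(\Sigma^{-2n}W)\longrightarrow K_0\otimes V_w .
\]
Different weights land in different summands, so we may treat them separately.

Since $2n$ is even, $\Sigma_w$ acts trivially on $(\Sigma^{2n}\Z)^{\otimes w}$. So $\tau_{\le2nw}\PP^w(\Sigma^{2n}\Z)\simeq\Sigma^{2nw}\Z$, and this maps to $\tau_{\le2nw}K_0$ by $u^{nw}$. After truncating $K_0$, the composite becomes
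\[
\PP^w(W)\simeq\Sigma^{2nw}\PP^w(\Sigma^{-2n}W)\longrightarrow\Sigma^{2nw}V_w\xrightarrow{\ u^{nw}\ }(\tau_{\le2nw}K_0)\otimes V_w .
\]
Modulo $p$, the first arrow is injective in degrees at most $n$ by Lemma~\ref{Lem:FreeRange}. The $\Fp$-linear extension of the second is injective by the K\"unneth theorem, because $u^{nw}\neq0$.

It remains to pass to $Z_\Gamma$. We have $\pi_*(K_0\otimes V)=\pi_*K_0\otimes_{\Fp}\pi_*(V\otimes\Fp)$, and likewise for $Z_\Gamma$. The second factor lies in degrees at least $-2n^2$. A class of degree at most $n$ therefore involves $\pi_iK_0$ only for $i\le2n^2+n<q$, and Proposition~\ref{Prop:Detect} applies.
\end{proof}

\subsection{Realization in a derived theory}

\begin{theorem}\label{Thm:Operations}
Suppose $\uk$ has a wild point at $H$ of characteristic $p$, and let $\cE$ be a derived theory of $\uk$-algebras. There are $S\in\cE$ and a map $W\to S(G/G)$ such that the composite $\PP(W)\to S(G/G)\to\Phi^HS$ is injective on $\pi_*(-\otimes\Fp)$.
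\end{theorem}

\begin{proof}
It suffices to construct, for each large $n$, an object $S_n$ and a map $W\to S_n(G/G)$ for which injectivity holds in weights and degrees at most $n$. The product $S=\prod_nS_n$ then has the required property. Fix $n$, and choose $\Gamma$ as in Proposition~\ref{Prop:Shift}.

\emph{The object.} Let $\uR$, $\beta$, and $d$ be as in Example~\ref{Ex:Ghost}. The functor $G/H\times(-)$ preserves coproducts, pullbacks, and exponential diagrams. So
\[
\uQ^\bullet=\uk\boxtimes\uC(V^\bullet)(G/H\times-)
\]
is a cosimplicial $\uk$-algebra. Define
\[
S_n=\lim_{B\Gamma\times\Delta}\Big(\iota\uQ^\bullet\sqcup\coprod_\Gamma\iota\uR\Big)\in\cE .
\]
By (K) and (L), $US_n$ is the connective cover of $\widehat S=\lim_{B\Gamma\times\Delta}(\uQ^\bullet\otimes\uR^{\otimes\Gamma})$.

\emph{The detecting map.} Restriction to the point $eH\in G/H$, followed by $\mathrm{ev}_N$, gives a map from the restriction of $\uC(V^\bullet)(G/H\times-)$ to $\ul{V^\bullet}_N$. Together with $i_H^*\uk\to\uF_N$, it gives maps of cosimplicial $i_H^*\uk$-algebras
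\[
i_H^*\uQ^\bullet\longrightarrow\uF_N\otimes V^\bullet\longrightarrow K\otimes V^\bullet .
\]
Combining these with $\beta$ and taking limits, we obtain a map of algebras
\[
\rho\colon i_H^*\widehat S\longrightarrow D:=\lim_{B\Gamma\times\Delta}\big(\uB^{\otimes_K\Gamma}\otimes V^\bullet\big).
\]
The algebra $D$ vanishes at the proper subgroups of $H$, and $D(H/H)\simeq Z_\Gamma\otimes V$.

\emph{The classes.} There are three kinds of classes in $\pi_*\widehat S(G/H)$.
\begin{enumerate}[(i)]
\item Proposition~\ref{Prop:Lift} gives $\tilde u$ of degree $2$ with $\rho(\tilde u)=u$.
\item Constant functions give a map $V^\bullet\to\uQ^\bullet(G/H)$, and hence $V\to\widehat S(G/H)$. Let $y_i$ be the image of the $i$-th generator of $\Sigma^{-2n}W\simeq V_1$. Then $\rho(y_i)$ is the corresponding class of $Z_\Gamma\otimes V$, which we also call $y_i$.
\item The indicator function of the diagonal, in $\uC(\Z)(G/H\times G/H)$, gives a class $\delta$ of degree $0$. We have $\rho(\delta)=1$, and $\rho(w\delta)=0$ for $1\ne w\in W_G(H)$, because $w\delta$ is supported off the diagonal.
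\end{enumerate}
Put
\[
x_i=\tr_H^G(\delta\,\tilde u^n\,y_i)\in\pi_{d_i}\widehat S(G/G)=\pi_{d_i}S_n(G/G).
\]
By the double coset formula, $\res^G_Hx_i$ is the sum of the Weyl conjugates of $\delta\tilde u^ny_i$ and of transfers from proper subgroups of $H$. The map $\rho$ kills these transfers, and it kills the nontrivial conjugates by (iii). So $\rho(\res^G_Hx_i)=u^ny_i$.

The classes $x_i$ define a map $W\to S_n(G/G)$. We have shown that
\[
\PP(W)\to S_n(G/G)\to\Phi^HS_n\to D(H/H)\simeq Z_\Gamma\otimes V
\]
is the $E_\infty$-map classified by $u^n\otimes y$. Its target is an $\Fp$-algebra, and its $\Fp$-linear extension factors through $\Phi^HS_n\otimes\Fp$. Proposition~\ref{Prop:Shift} completes the proof.
\end{proof}

\begin{corollary}\label{Cor:Free}
In the situation of Theorem~\ref{Thm:Operations}, suppose $T\in\cE$ corepresents the functor $S\mapsto\Omega^\infty S(G/G)$. Then the universal element induces an injection
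\[
\bigoplus_{w\ge0}H_*(\Sigma_w;\Fp)=\pi_*(\PP(\Z)\otimes\Fp)\longrightarrow\pi_*(T(G/G)\otimes\Fp).
\]
\end{corollary}

\begin{proof}
For $W=\Z$, the map $\PP(\Z)\to S(G/G)$ of the theorem factors through $T(G/G)$.
\end{proof}

\begin{remark}
For $\uk=\uZ$ and $\cE=\CAlg(\uZ)^{\cn}$, we have $T(G/G)\simeq\PP(\Z)$. So the lower bound is attained.
\end{remark}

\section{Recovering Strictness}\label{Sec:Recover}

\subsection{Geometric fixed points at $p$-perfect subgroups}

\begin{theorem}\label{Thm:Perfect}
Let $\uk=\uA_{(p)}$. There is a derived theory of $\uk$-algebras on which $\Phi^H$ lifts to animated rings for every $p$-perfect $H\le G$. If $H$ is not $p$-perfect, then $\Phi^H$ does not lift to animated rings on any derived theory.
\end{theorem}

\begin{proof}
If $H$ has a normal subgroup $N$ of index $p$, then $\overline k(N)=\Z_{(p)}\to\Fp$ is a wild point. A map from $\PP(\Z)$ to an animated ring factors through the discrete ring $\Z[x]$, and so kills mod $p$ homotopy in positive degrees. Since $\Sigma_p$ has nonzero mod $p$ homology in some positive degree, Theorem~\ref{Thm:Operations} shows that some $\Phi^HS$ does not underlie an animated ring.

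If $H$ is $p$-perfect, the $p$-local Burnside ring of $H$ contains an idempotent $e_H$ with mark $1$ at $H$ and mark $0$ at all proper subgroups \cite{Dre69,Yos83}. It restricts to zero on proper subgroups, and $1-e_H$ is a sum of proper transfers. Hence $\Phi^HM\simeq e_HM(G/H)$. The symmetric monoidal functor $\Phi^H\colon\cD(\uk)\to\cD(\Z_{(p)})$ is therefore $t$-exact and preserves limits. Let $\cE$ be the pullback of
\[
\CAlg(\uk)^{\cn}\xrightarrow{\ (\Phi^H)\ }\prod_H\CAlg(\Z_{(p)})^{\cn}\longleftarrow\prod_H\{\text{animated }\Z_{(p)}\text{-algebras}\},
\]
where $H$ runs over the $p$-perfect subgroups. Both functors preserve limits and finite coproducts, so $\cE$ satisfies (K) and (L). For a $\uk$-algebra $\uR$, the rings $\Phi^H\uR$ are discrete, hence canonically animated. This defines $\iota$.
\end{proof}

\subsection{Cohomological Tambara functors}

Now let $\cO$ be complete and $\uk=\uZ$. For a $G$-ring $\Lambda$, the fixed point Tambara functor is $\FP(\Lambda)(G/H)=\Lambda^H$. Any Tambara functor with injective restrictions is multiplicatively cohomological, since $\nm_L^H\res_L^Ha$ and $a^{[H:L]}$ have the same restriction to the trivial group. For $G=C_2$, the following algebras are the building blocks of the theory in \cite{Yan25}.

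\begin{lemma}\label{Lem:FreeCoh}
The free multiplicatively cohomological $\uZ$-algebra on a finite $G$-set $T$ is $\FP(\Z[x_t\mid t\in T])$. It is a free $\uZ$-module.
\end{lemma}

\begin{proof}
Let $\uP$ be the free object. It maps to $\FP(\Z[x_t])$. Write $x_t\in\uP(G/G_t)$ for the restriction of the generator along $t$. For $L\le G$ and an $L$-invariant function $\mu\colon T\to\mathbb N$, put
\[
m_{L,\mu}=\prod_{[t]\in T/L}\big(\nm_{L_t}^L\res^{G_t}_{L_t}x_t\big)^{\mu(t)}\in\uP(G/L).
\]
It maps to the monomial $\prod_tx_t^{\mu(t)}$.

The group $\uP(G/H)$ is spanned by transfers from subgroups $L\le H$ of products of elements $\nm_J^L\res^{G_t}_Jx_t$ with $J\le L_t$. The multiplicative relation gives
\[
\nm_J^L\res^{G_t}_Jx_t=\big(\nm_{L_t}^L\res^{G_t}_{L_t}x_t\big)^{[L_t:J]},
\]
so each such product is some $m_{L,\mu}$. Let $H_\mu$ be the stabilizer of $\mu$ in $H$. The double coset formula for norms gives $m_{L,\mu}=\res^{H_\mu}_Lm_{H_\mu,\mu}$. Since $\uP$ is a $\uZ$-module,
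\[
\tr_L^Hm_{L,\mu}=[H_\mu:L]\,\tr_{H_\mu}^Hm_{H_\mu,\mu}.
\]
Thus $\uP(G/H)$ is spanned by the elements $\tr_{H_\mu}^Hm_{H_\mu,\mu}$, one for each $H$-orbit of functions $\mu$. They map to the orbit sums of monomials, which form a basis of $\Z[x_t]^H$. So the map is an isomorphism. Finally, the fixed point functor of a permutation module is a free $\uZ$-module \cite[\S7.1]{HMQ}.
\end{proof}

\begin{theorem}\label{Thm:Cohomological}
For a Tambara functor $\uR$ under $\uZ$, each of the following conditions implies the next:
\begin{enumerate}[(a)]
\item the restriction maps of $\uR$ are injective;
\item $\uR$ is multiplicatively cohomological;
\item $\uR$ has a simplicial resolution by Tambara functors which are free $\uZ$-modules;
\item $\uR$ has a K\"unneth resolution over $\uZ$;
\item $\uR$ is rectifiable over $\uZ$;
\item every element of $\uR$ whose restriction to the trivial group is zero is nilpotent.
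\end{enumerate}
If the levels of $\uR$ are reduced, then all six are equivalent.
\end{theorem}

\begin{proof}
We saw above that (a) implies (b). For (b) implies (c), take the standard free resolution in the category of multiplicatively cohomological $\uZ$-algebras. The proof of Lemma~\ref{Lem:FreeCoh} applies equally to infinite $T$, so its terms are free $\uZ$-modules. Condition (c) implies (d) by flatness, and (d) implies (e) by Lemma~\ref{Lem:Rectifiable}. If the levels are reduced, (f) implies (a).

Suppose (f) fails for $a\in\uR(G/J)$. Let $H\le J$ be minimal such that $\res^J_Ha$ is not nilpotent; then $H\ne e$. A sufficiently high power $d$ of $\res^J_Ha$ restricts to zero on every proper subgroup of $H$. Choose a homomorphism $\beta_0$ from $\uR(G/H)$ to a field $F$ with $\beta_0(d)\ne0$. Since $d$ annihilates the proper transfers, $\beta_0$ kills them. By Lemma~\ref{Lem:Point}, it induces a map $\beta\colon i_H^*\uR\to\uF_H$. This is a map of $\uZ$-algebras, because $\uZ$ is a quotient of $\uA$.

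In particular, $\beta_0$ kills $\tr_L^H(1)=[H:L]$ for every proper subgroup $L$. So $F$ has positive characteristic $p$, and $H$ is equal to its Sylow $p$-subgroup. Choose a normal subgroup $N$ of $H$ of index $p$. The proper subgroups of $N$ have index divisible by $p$, so $\Z\to F$ defines a wild point $(N,H,\varphi)$ of $\uZ$. By Theorem~\ref{Thm:Obstruction}, $\uR$ is not rectifiable. Hence (e) implies (f).
\end{proof}

\end{document}
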